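\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\om{\omega}
\def\s{\sigma}
\def\z{\zeta}
\def\pt{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\lla{\la\hspace{-2pt}\la}
\def\rra{\ra\hspace{-2pt}\ra}
\def\bi{\bar\imath}
\def\bj{\bar\jmath}
\def\bn{\mathbf n}
\def\bu{\mathbf u}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quantum spin networks at roots of unity]{Rationality and a Lucas
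theorem for quantum spin networks at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and van der Veen proved that the value of a quantum spin network
at a fixed root of unity has an asymptotic expansion when the colors are
scaled, and they asked whether the generating series of all colorings is
rational. We show that it is, for every knotted trivalent graph, every root of
unity and every derivative with respect to $q$. At a root of order $N$ the
denominator is a power of $P(z^N)$, where $P$ is the signed cycle polynomial
of the graph. For the evaluations themselves, and $N\geq 2$, we obtain an
exact formula of Lucas type: up to an explicit root of unity, the value at the
coloring $N\ga+\rho$ is the value at the remainder $\rho$ times the
coefficient of $z^\ga$ in $1/P$. As a consequence, one finite list of
$G$-functions governs the asymptotics for all embeddings, all roots of unity
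and all derivatives. We also give a sharp bound for the growth rates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History}

Westbury \cite{We} found that the classical evaluations of a planar trivalent
graph are the Taylor coefficients of $P^{-2}$, where the polynomial $P$ lists
the cycles of the graph. Garoufalidis and van der Veen \cite{GV1} extended the
formula to all cubic ribbon graphs and proved that classical evaluations have
asymptotic expansions. Costantino and March\'e \cite{CM} rederived the formula
by Gaussian integration and added holonomies.

For knotted graphs at a fixed root of unity $\z$, the main theorem of
\cite{GV2} says that the evaluations along a ray of colorings, and their
derivatives in $q$, form sequences of Nilsson type. This is an existence
theorem. It does not say how the expansions depend on the root of unity, on
the order of the derivative or on the knotting. The paper closes by asking
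whether the generating series of all colorings is rational
\cite[Question 5.1]{GV2}.

We answer this question affirmatively and determine the denominator. This
gives an exact formula for the evaluations at $\z$, and a version of the main
theorem of \cite{GV2} that is uniform in all three parameters.

\subsection{Quantum spin networks}
\label{sub.qspin}

Throughout, $\Ga\subset S^3$ is a knotted ribbon graph with orientable
thickening and edge set $E$. Its vertices have valency $2$ or $3$, and every
component has a vertex. For higher valency see Remark \ref{rem.valency}. Put
$\BN=\{0,1,2,\dots\}$ and
$$
q=A^4,\qquad [n]=\frac{A^{2n}-A^{-2n}}{A^2-A^{-2}},\qquad
[n]!=\prod_{l=1}^n[l],\qquad (q)_n=\prod_{l=1}^n(1-q^l).
$$
An {\em angle} is a pair of half-edges at the same vertex. A coloring
$\ga\in\BN^E$ is {\em admissible} if there are numbers $a_\om\in\BN$, one for
each angle $\om$, such that the color of every half-edge is the sum of the
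$a_\om$ over the angles that contain it. The $a_\om$ are then unique, and
$2a_\om$ is an integral linear form in $\ga$.

Replace each edge $e$ by $\ga_e$ parallel arcs carrying the Jones--Wenzl
idempotent $f_{\ga_e}$, join these by $a_\om$ arcs along each angle, and take
the Kauffman bracket \cite{KL}. The {\em standard evaluation} $\la\Ga,\ga\ra$
is this bracket multiplied by $\prod_e[\ga_e]!/\prod_\om[a_\om]!$. It is zero
by convention if $\ga$ is not admissible, and subdividing an edge does not
change it. By a theorem of Costantino \cite{Co} it lies in $\BZ[A^{\pm1}]$.

In \cite[Prop.1.1]{GV2} it is shown that
$\la\Ga,\ga\ra=A^{Q(\ga)}\lla\Ga,\ga\rra$ with $Q(\ga)\in\{0,1,2,3\}$ and
$\lla\Ga,\ga\rra\in\BZ[q^{\pm1}]$. Our formulas are simpler with an integer
lift of $Q$. Equation \eqref{eq.w} below attaches to a diagram of $\Ga$ a
quadratic form $w(\ga)$ in the $a_\om$, with integer coefficients, such that
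\begin{equation}
\label{eq.J}
J_\ga(q):=A^{-w(\ga)}\la\Ga,\ga\ra\in\BZ[q^{\pm1}],
\qquad\text{hence}\qquad
\lla\Ga,\ga\rra=q^{\lfloor w(\ga)/4\rfloor}J_\ga(q).
\end{equation}
We fix such a form, and set $J_\ga=0$ if $\ga$ is not admissible.

\subsection{The cycle polynomial}
\label{sub.cycle}

A {\em cycle} of $\Ga$ is a $2$-regular subgraph, possibly empty or
disconnected. A cycle $c$ is a framed link. Let $\fr(c)$ be the sum of the
framings of its components. With one variable $z_e$ for each edge and
$z^\ga=\prod_e z_e^{\ga_e}$, define a polynomial $P$ and integers
$b_\Ga(\ga)$ by
\begin{equation}
\label{eq.P}
P(z)=\sum_c(-1)^{\fr(c)}\prod_{e\in c}z_e,\qquad\qquad
\frac1{P(z)}=\sum_{\ga\in\BN^E}b_\Ga(\ga)z^\ga .
\end{equation}
For a graph drawn in the plane, $P$ is Westbury's polynomial.

The cycles are the elements of $H_1(\Ga;\BZ/2)$, and $\fr(c)$ is congruent
modulo $2$ to the value of the Seifert form on $(c,c)$. So $\fr\bmod 2$ is a
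quadratic refinement of the intersection form of the thickening, and any two
refinements differ by a linear function. It follows that a change of the
embedding of $\Ga$ changes $P$ only by a substitution $z_e\mapsto\pm z_e$. By
the {\em abstract network} we mean the ribbon graph and its coloring, with the
embedding forgotten.

\subsection{Sequences of Nilsson type and $G$-functions}
\label{sub.G}

A sequence is of {\em Nilsson type} if it has an asymptotic expansion that is
a finite sum of terms
$$
S_{\lambda,\alpha,\beta}\,\lambda^n n^\alpha(\log n)^\beta\,
h_{\lambda,\alpha,\beta}(1/n).
$$
Here the growth rates $\lambda$ are algebraic and have a common modulus,
$\alpha\in\BQ$, $\beta\in\BN$, the Stokes constants $S_{\lambda,\alpha,\beta}$
are complex, and the $h_{\lambda,\alpha,\beta}$ are Gevrey-1 series over a
number field. A power series with coefficients in $\BZ[\z]$ is a
{\em $G$-function} if it solves a linear differential equation with polynomial
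coefficients and all its Galois conjugates converge near $0$.

We use two known facts about a $G$-function $F(t)$.
\begin{itemize}
\item[(G1)] $F$ solves a Fuchsian equation with rational exponents
\cite[\S3]{An}. So there is an integer $D\geq1$ such that, near any
$t_0\in\BC^*$, every branch of $F$ is a polynomial of degree at most $D$ in
$\log(1-t/t_0)$ whose coefficients are meromorphic in $(1-t/t_0)^{1/D}$.
\item[(G2)] The Taylor coefficients of $F$ are of Nilsson type
\cite[Prop.2.5]{Ga}. The expansion comes from the singularities $t_0$ on the
circle of convergence, and a term $(1-t/t_0)^a\log^b(1-t/t_0)$ contributes
only triples with $\lambda=1/t_0$, $\alpha\in-a+\BZ$ and $\beta\leq b$
\cite[Ch.VI]{FS}.
\end{itemize}

\subsection{Statement of the results}

In all statements $\z$ is a root of unity of order $N$, $r\in\BN$, and a
superscript $(r)$ denotes the $r$-th derivative with respect to $q$.

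\begin{theorem}
\label{thm.Nilsson}
Let $(\Ga,\ga)$ be an admissible quantum spin network. There are a finite set
$\Lambda$ of algebraic numbers and an integer $D\geq1$, depending only on the
abstract network, with the following property. For every embedding, every $\z$
and every $r$, the sequence $\lla\Ga,n\ga\rra^{(r)}(\z)$ has an expansion of
Nilsson type in which
$$
\lambda^N\in\Lambda,\qquad \alpha\in\tfrac1D\BZ,\qquad \beta\leq D .
$$
\end{theorem}

We deduce this from a finiteness property of the series
$F_{\Ga,\ga,\z,r}(t)=\sum_{n\geq0}\lla\Ga,n\ga\rra^{(r)}(\z)\,t^n$.

\begin{theorem}
\label{thm.Gfun}
Let $(\Ga,\ga)$ be admissible. There are $G$-functions
$F_1,\dots,F_d\in\BZ[[t]]$ and a finite set $\Sigma\subset\BC$, depending only
on the abstract network, such that for every embedding, every $\z$ and every
$r$:
\begin{itemize}
\item[(a)] $F_{\Ga,\ga,\z,r}$ is a $G$-function and is a
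$\BQ(\z)(t)$-linear combination of $F_1(t^N),\dots,F_d(t^N)$;
\item[(b)] $F_{\Ga,\ga,\z,r}$ continues analytically along every path that
starts near $0$ and on which $t^N\notin\Sigma$.
\end{itemize}
\end{theorem}

Both theorems rest on the next one, which is our main result. Write
$z^N=(z_e^N)_{e\in E}$.

\begin{theorem}
\label{thm.rational}
Let $k=2r+1$ if $N\geq2$, and $k=2r+2$ if $N=1$. For every $\Ga$,
$$
\sum_{\ga\in\BN^E}J_\ga^{(r)}(\z)\,z^\ga=\frac{B(z)}{P(z^N)^{k}},
$$
where $B\in\BZ[\z][z]$ has degree less than $kN$ in each variable.
\end{theorem}

Thus finitely many colorings determine the whole series. The exponent $k$
cannot be lowered in general; see Section \ref{sub.unknot}. The case $r=0$ of
the following corollary answers \cite[Question 5.1]{GV2}.

\begin{corollary}
\label{cor.question}
The series $\sum_\ga\lla\Ga,\ga\rra^{(r)}(\z)\,z^\ga$ belongs to
$\BQ(\z)(z_e,\,e\in E)$. In particular $F_{\Ga,\ga,\z,r}$ is the diagonal, in
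the direction $\ga$, of a rational function.
\end{corollary}

For $r=0$ and $\z\neq1$ the denominator in Theorem \ref{thm.rational} is the
first power of $P(z^N)$, whereas the classical denominator is a square. The
theorem then takes the following form.

\begin{theorem}
\label{thm.Lucas}
Let $N\geq2$. For all $\ga\in\BN^E$ and $\rho\in\{0,\dots,N-1\}^E$,
\begin{equation}
\label{eq.Lucas}
J_{N\ga+\rho}(\z)=b_\Ga(\ga)\,J_\rho(\z).
\end{equation}
Both sides vanish if $\rho_e=N-1$ for some edge $e$.
\end{theorem}

\begin{remark}
The idempotents $f_0,\dots,f_{N-2}$ exist at $q=\z$, so $J_\rho(\z)$ is an
ordinary Kauffman bracket at a root of unity, suitably normalized. Up to
signs, the knotting of $\Ga$ and the choice of $\z$ enter \eqref{eq.Lucas}
only through these finitely many numbers. For instance $J_{N\ga}(\z)$ is an
integer that does not depend on $N\geq2$ or on $\z$. On each residue class of
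$n$ modulo $N$, the sequence $J_{n\ga}(\z)$ is a constant multiple of a
sequence of coefficients of $1/P$. The same is therefore true of its
asymptotic expansion, Stokes constants included.
\end{remark}

\begin{remark}
\label{rem.valency}
By \cite[Lem.2.3]{GV2}, a network of arbitrary valency can be replaced by a
trivalent one with the same sequence $\la\Ga,n\ga\ra$. The replacement takes
place near the vertices and is independent of the embedding. So Theorems
\ref{thm.Nilsson} and \ref{thm.Gfun} hold for arbitrary valency, and they
contain Theorems 1.2 and 1.3 of \cite{GV2}. Our proofs do not use those two
theorems.
\end{remark}

Our last result replaces the unspecified constant in the exponential bound
\cite[Thm.1.6]{GV2} by an explicit one. For a vertex $v$ let
$T_v=\sum_{\om\text{ at }v}a_\om$, and let $0^0=1$.

\begin{theorem}
\label{thm.bound}
For every admissible $(\Ga,\ga)$, every $\z$ and every $r$,
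$$
\limsup_{n\to\infty}\big|\lla\Ga,n\ga\rra^{(r)}(\z)\big|^{1/n}\leq
\left(\frac{\prod_vT_v^{T_v}}{\prod_\om a_\om^{a_\om}}\right)^{1/(2N)}.
$$
For the planar theta graph and $r=0$, equality holds for all $\ga$ and $\z$.
\end{theorem}

\subsection{Related work}

The case $N=1$, $r=0$ of Theorem \ref{thm.rational} is the classical formula
of \cite{We,GV1,CM}, up to sign conventions. The same case of Theorem
\ref{thm.bound} is due to Abdesselam \cite{Ab}.

For links, Theorem \ref{thm.Lucas} is the familiar periodicity of the colored
Jones polynomial at a root of unity; compare \cite{KM}. For the planar theta
graph and tetrahedron it can be read off from the closed formulas by the
$q$-Lucas congruence \cite{De}, and instances appear in \cite[Sec.4]{GV2}.
Congruences of that kind for general ratios of $q$-factorials are proved in
\cite{ABDJ}. Higgins and Tambe \cite{HT} give skein-theoretic factorizations of
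the idempotents whose color is $-1$ modulo $N$, which are colors at which the
standard evaluation vanishes. We know of no earlier formula for general graphs.

Our method follows Rozansky \cite{Ro}, who expanded an $R$-matrix state sum at
$q=1$ and summed each coefficient by means of a determinant. Garoufalidis and
Wheeler \cite{GW} recently carried this out at all roots of unity. Those papers
treat knots, use $q^n$ as a variable, and find the Alexander polynomial in the
denominator. We sum over the colors instead. The additional step here is to cut
the graph open along each edge in turn. Every cut controls the dependence of
the series on one variable, and together the cuts remove a factor of $P$ when
$\z\neq1$.

\section{Evaluation of quantum spin networks}
\label{sec.eval}

\subsection{Plat diagrams}

Choose a blackboard framed diagram of $\Ga$. By a regular isotopy, make every
vertex a local minimum, and pull all minima to the bottom and all maxima to the
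top. Put a bivalent vertex at each minimum that is not yet a vertex. Read from
the bottom, the diagram now consists of a row of vertices, a braid, and a row
of caps joining adjacent endpoints. Each edge contains one cap, and the strands
of the braid are the half-edges. At a trivalent vertex, the angle $\om$ formed
by the two outer half-edges encloses each of the other two angles $\om'$. We
write $\om'\prec\om$.

Subdividing $e$ into $e_1,\dots,e_l$ replaces $z_e$ by $z_{e_1}\cdots z_{e_l}$,
both in the generating series and in $P$. Hence our theorems for the subdivided
graph imply them for the original one. From now on we assume that $\Ga$ has a
diagram of this form.

\subsection{Caps, angles and crossings}

Let $V$ be the $\BQ(A)$-vector space with basis $x,y$, and write tensors as
words. The Kauffman bracket is computed by
$$
\cup=A\,xy-A^{-1}yx,\qquad \cap(xy)=-A,\qquad\cap(yx)=A^{-1},\qquad
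\cap(xx)=\cap(yy)=0 .
$$
The two crossings are $(A^{-1}\tau)^{\varepsilon}$, where $\varepsilon=\pm1$
and $\tau=1+A^2\,{\cup}\circ{\cap}$.

For a word $\bu$, let $\inv(\bu)$ be the number of pairs of positions with a
$y$ to the left of an $x$, and put $\widehat\bu=A^{-2\inv(\bu)}\bu$. Let $V_n$
be the quotient of $V^{\otimes n}$ by the images of all cups, that is, by the
relation $yx=A^2xy$. It has the basis $x^iy^j$ with $i+j=n$. The class of
$\widehat\bu$ in $V_{n_1}\otimes\dots\otimes V_{n_l}$ depends only on the
numbers of letters $x$ and $y$ in each of the $l$ blocks. We call this pair of
numbers the {\em label} of the block and denote the class by
$|i_1,j_1;\dots;i_l,j_l\ra$. Merging two adjacent blocks adds their labels.

The next lemma collects standard formulas in the basis that we need. Part (c)
is the cabled bowling ball rule; see Bigelow \cite{Bi}.

\begin{lemma}
\label{lem.local}
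{\rm(a)} The $n$ nested caps carrying $[n]!f_n$ define a pairing on
$V_n\otimes V_n$. Its only nonzero values on basis vectors are
$$
x^iy^j\otimes x^jy^i\longmapsto
p(i,j):=(-1)^iA^{2i-n^2}\frac{(q)_i(q)_j}{(1-q)^n},\qquad i+j=n.
$$
{\rm(b)} The class in $V_n\otimes V_n$ of $n$ nested cups, divided by $[n]!$,
is $\Omega_n=\sum_{i+j=n}p(i,j)^{-1}\,x^jy^i\otimes x^iy^j$.

\noindent
{\rm(c)} The cablings of $\tau$ and $\tau^{-1}$ descend to the quotients. On
two adjacent blocks they act, respectively, by
\begin{align*}
|i,j;i',j'\ra&\longmapsto\sum_m R^+_m(i,j')\,|i'+m,j'-m;\,i-m,j+m\ra,\\
|i,j;i',j'\ra&\longmapsto\sum_m R^-_m(j,i')\,|i'-m,j'+m;\,i+m,j-m\ra.
\end{align*}
The sums are over the $m\geq0$ for which no entry is negative, and with
$\theta(m)=(-1)^mq^{m(m-1)/2}$,
$$
R^+_m(a,b)=\frac{q^{(a-m)(b-m)}(q)_a(q)_b}{(q)_{a-m}(q)_{b-m}(q)_m},\qquad
R^-_m(a,b)=\frac{\theta(m)\,q^{-ab}(q)_a(q)_b}{(q)_{a-m}(q)_{b-m}(q)_m}.
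$$
\end{lemma}

\begin{proof}
(a) The idempotent kills cups and slides over the caps, so the pairing is well
defined. The vector $f_n(x^iy^j)$ is a combination of words with label $(i,j)$.
It is killed by every cap, so it is a multiple of
$\sum_\bu A^{2\inv(\bu)}\bu$. Its class in $V_n$ is $x^iy^j$, so the multiple
is the inverse of $\sum_\bu q^{\inv(\bu)}=(q)_n/((q)_i(q)_j)$. The only word
that the nested caps pair nontrivially with $x^jy^i$ is $x^iy^j$, and the value
is $(-A)^iA^{-j}$. Now multiply by $[n]!=A^{n-n^2}(q)_n/(1-q)^n$.

(b) Straightening a zigzag shows that this class is inverse to the pairing in
(a), because $f_n$ induces the identity on $V_n$.

(c) Inside any word, $\tau$ fixes $xx$ and $yy$, and
$$
\tau\,\widehat{yx}=\widehat{xy},\qquad
\tau\,\widehat{xy}=q\,\widehat{yx}+(1-q)\,\widehat{xy}.
$$
Move the letters of the left block across the right block one at a time. A
letter $y$ passes with weight $1$. If the right block currently has $l$ letters
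$y$, then a letter $x$ passes unchanged with weight $q^l$. With total weight
$1-q^l$ it emerges as a $y$, and one $y$ of the right block becomes an $x$.
These weights depend only on the labels, so the map descends. The total weight
of $m$ exchanges satisfies
$$
R_m(a+1,b)=q^{b-m}R_m(a,b)+(1-q^{b-m+1})R_{m-1}(a,b),\qquad
R_m(0,b)=\delta_{m,0},
$$
and $R^+$ solves this recursion by the $q$-Pascal rule. The formulas for
$\tau^{-1}$ in the basis $\widehat\bu$ arise from those for $\tau$ by
exchanging $x$ with $y$ and $q$ with $q^{-1}$. This turns $R^+$ into $R^-$.
\end{proof}

\subsection{The state sum}

Choose a pair $(i_\om,j_\om)\in\BN^2$ for each angle $\om$ and a number
$m_\s\in\BN$ for each crossing $\s$. Give the left end of $\om$ the label
$(j_\om,i_\om)$ and the right end the label $(i_\om,j_\om)$. Label the bottom
of each strand by the sum of the labels of the one or two angle ends in it.
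Propagate the labels upwards as in Lemma \ref{lem.local}(c), with $m=m_\s$.

We call the choice a {\em state} if no label has a negative entry and, at the
cap of each edge $e$, the left and right strands arrive with labels of the form
$(i_e,j_e)$ and $(j_e,i_e)$. A state $s$ has a coloring $\ga(s)$ given by
$\ga_e=i_e+j_e$, and then $a_\om=i_\om+j_\om$. Each coloring has finitely many
states. The {\em weight} of $s$ is
\begin{equation}
\label{eq.W}
W(s)=q^{\sum_e\ga_ei_e+\sum_{\om'\prec\om}i_\om a_{\om'}}
\prod_e\frac{(q)_{i_e}(q)_{j_e}}{\theta(i_e)}
\prod_\om\frac{\theta(i_\om)}{(q)_{i_\om}(q)_{j_\om}}\prod_\s R_\s ,
\end{equation}
where $R_\s$ is the coefficient $R^\pm_{m_\s}$ that occurs at $\s$. Let
$\varepsilon_\s$ be the exponent of $A^{-1}\tau$ at $\s$, let $\ga'_\s$ and
$\ga''_\s$ be the colors of the two strands there, and put
\begin{equation}
\label{eq.w}
w(\ga)=-2\sum_e\ga_e^2-2\sum_{\om'\prec\om}a_\om a_{\om'}
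-\sum_\s\varepsilon_\s\ga'_\s\ga''_\s .
\end{equation}

\begin{proposition}
\label{prop.state}
We have $\la\Ga,\ga\ra=A^{w(\ga)}\sum_{\ga(s)=\ga}W(s)$. In particular
\eqref{eq.J} holds.
\end{proposition}

\begin{proof}
Place the idempotents at the caps. By Lemma \ref{lem.local} we may insert
$\Omega_{a_\om}$ at each angle, merge blocks, apply the braid and apply the
pairings. This accounts for all the factorials in the standard evaluation. What
remains is to pass between $\bu$ and $\widehat\bu$ at the two ends.

At the bottom, the word formed by the angle ends has
$$
\inv=\sum_\om i_\om^2+2\sum_{\om'\prec\om}i_\om a_{\om'}
+{\sum}'a_\om a_{\om'},
$$
where $\sum'$ is over unordered pairs of distinct angles that are not nested.
It contributes $A^{2\inv}$. At the top, the word
$\prod_ex^{i_e}y^{j_e}x^{j_e}y^{i_e}$ has
$\inv=\sum_ej_e^2+\sum_{e<e'}\ga_e\ga_{e'}$ and contributes $A^{-2\inv}$. For
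$i+j=n$,
$$
\frac{A^{2i^2}}{p(i,j)}=A^{n^2}\frac{\theta(i)(1-q)^n}{(q)_i(q)_j},\qquad
A^{-2j^2}p(i,j)=A^{-3n^2}\frac{q^{ni}(q)_i(q)_j}{\theta(i)(1-q)^n}.
$$
Since $\sum_\om a_\om=\sum_e\ga_e$, the powers of $1-q$ cancel. So a state
contributes $W(s)$ times $A$ to the power
$$
\sum_\om a_\om^2+2{\sum}'a_\om a_{\om'}-3\sum_e\ga_e^2
-2\sum_{e<e'}\ga_e\ga_{e'}-\sum_\s\varepsilon_\s\ga'_\s\ga''_\s .
$$
This equals $w(\ga)$, because $(\sum a_\om)^2=(\sum\ga_e)^2$. Finally
$J_\ga\in\BQ(q)\cap\BZ[A^{\pm1}]=\BZ[q^{\pm1}]$.
\end{proof}

\subsection{Cutting an edge}

Let $J^e_\ga$ be the sum of $W(s)$ over the states with coloring $\ga$ and
$i_e=0$. The following lemma is the usual passage from a closed diagram to one
that is cut open.

\begin{lemma}
\label{lem.cut}
For every edge $e$ we have $J_\ga=(1+q+\dots+q^{\ga_e})\,J^e_\ga$.
\end{lemma}

\begin{proof}
Let $n=\ga_e$ and remove the cap of $e$, together with its idempotent. What
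remains is a linear combination of crossingless matchings of $2n$ points. A
matching other than the $n$ nested cups joins two adjacent points in the same
half, so it vanishes in $V_n\otimes V_n$. Hence the remainder is $\eta\,\Omega_n$
for a scalar $\eta$. The states with $(i_e,j_e)=(i,j)$ therefore contribute
$\eta\,p(i,j)/p(j,i)=\eta\,(-1)^nA^{-2n}q^i$ to $\la\Ga,\ga\ra$.
\end{proof}

\subsection{The state sum at $q=1$}
\label{sub.gauss}

We write the classical state sum as a formal Gaussian integral, in the manner
of \cite{CM}. Take commuting variables $X_g,Y_g$ for each strand $g$, and
encode a label $(i,j)$ on $g$ by the monomial $X_g^iY_g^j$. Write $\om=(g,g')$
or $e=(g,g')$ if $g$ and $g'$ are the left and right strands of the angle $\om$
or of the cap of $e$. Let
\begin{equation}
\label{eq.G}
G=\exp\sum_{\om=(g,g')}(X_gY_{g'}-Y_gX_{g'})=\exp(Y^TUX).
\end{equation}
This defines a skew-symmetric matrix $U$. Let $C$ be the skew-symmetric matrix
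with $C_{gg'}=-z_e$ and $C_{g'g}=z_e$ for each $e=(g,g')$, and with all other
entries zero. For a given edge $e$, let $C^e$ be $C$ with the single entry
$-z_e$ replaced by $0$. For $M=C$ or $M=C^e$ and a power series $f$ in $X,Y$,
define a power series in $z$ by
$$
\Phi_M(f)=\exp\Big(\sum_{g,g'}M_{gg'}\,\pt_{X_g}\pt_{Y_{g'}}\Big)f\,
\Big|_{X=Y=0}.
$$
Then
\begin{equation}
\label{eq.Phi}
\Phi_C\Big(\prod_{e=(g,g')}X_g^{i_e}Y_g^{j_e}X_{g'}^{j_e}Y_{g'}^{i_e}\Big)
=\prod_e(-1)^{i_e}\,i_e!\,j_e!\,z_e^{i_e+j_e},
\end{equation}
and $\Phi_C$ kills all other monomials. The functional $\Phi_{C^e}$ is the
same, except that it also kills the monomials with $i_e>0$.

At $q=1$ we have $R^\pm_m=\delta_{m,0}$. Comparing \eqref{eq.W} with
\eqref{eq.G} and \eqref{eq.Phi} gives
\begin{equation}
\label{eq.classical}
\sum_\ga J_\ga(1)z^\ga=\Phi_C(G),\qquad\qquad
\sum_\ga J^e_\ga(1)z^\ga=\Phi_{C^e}(G).
\end{equation}
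For vectors $\phi,\psi$ of parameters, Wick's formula reads
\begin{equation}
\label{eq.Wick}
\Phi_M\big(\exp(\phi^TX+\psi^TY)\,G\big)=
\frac{\exp\big(\phi^TM(1-UM)^{-1}\psi\big)}{\det(1-UM)} .
\end{equation}
Indeed, $\Phi_M$ sums over all ways of pairing each $X$ with a $Y$, so the
logarithm of the left side is the sum over connected pairings. Closed chains
give $\sum_{l\geq1}\tr((UM)^l)/l$ and open chains give
$\sum_{l\geq0}\phi^TM(UM)^l\psi$.

Let $P_e$ denote $P$ with $z_e$ set to $0$.

\begin{lemma}
\label{lem.det}
We have $\det(1-UC)=P^2$ and $\det(1-UC^e)=PP_e$.
\end{lemma}

\begin{proof}
We have $\det(1-UC)=\big(\Pf(C^{-1}-U)\prod_ez_e\big)^2$. The Pfaffian is a
signed sum over the partitions of the set of half-edges into edges and angles
of $\Ga$. The edges not used in such a partition form a cycle, and each cycle
arises once. Hence $\det(1-UC)=(\sum_c\epsilon_cz^c)^2$ with $\epsilon_c=\pm1$
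and $\epsilon_\emptyset=1$, where we regard $c$ as a coloring by $0$ and $1$.

By \eqref{eq.classical} and \eqref{eq.Wick}, the coefficient of $z^c$ in
$(\sum\epsilon_{c'}z^{c'})^{-2}$ is $J_c(1)$, the bracket of the framed link
$c$ at $A=1$. At $A=1$ the two crossings agree, a kink gives $-1$ and a circle
gives $-2$. So $J_c(1)$ is the product of $-2(-1)^{\fr(c')}$ over the
components $c'$ of $c$. This is also the coefficient of $z^c$ in $P^{-2}$,
since setting the variables outside $c$ to zero turns $P$ into
$\prod_{c'}(1+(-1)^{\fr(c')}z^{c'})$. The coefficient in question is
$-2\epsilon_c$ plus a polynomial in the $\epsilon_{c'}$ with
$c'\subsetneq c$. By induction, $\epsilon_c=(-1)^{\fr(c)}$.

For the second formula write $P=P_e+z_eP'$, where $P'$ does not involve $z_e$.
Then $P^{-2}=\sum_n(n+1)(-z_eP')^nP_e^{-n-2}$. By Lemma \ref{lem.cut} and
\eqref{eq.classical}, $\Phi_{C^e}(G)$ is obtained by deleting the factor $n+1$.
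The result is $1/(PP_e)$.
\end{proof}

\begin{lemma}
\label{lem.moments}
If $f$ is a polynomial in $X,Y$ of degree at most $2k-2$, then
$(PP_e)^k\,\Phi_{C^e}(fG)$ is a polynomial in $z$ of degree at most $k-1$ in
$z_e$.
\end{lemma}

\begin{proof}
Let $\Delta=\det(1-UC^e)$. The variable $z_e$ occurs in only one column of
$1-UC^e$. So $\Delta$ has degree at most $1$ in $z_e$, even when the entries of
$U$ are treated as independent variables. The entries of
$\Delta\,C^e(1-UC^e)^{-1}$ are the derivatives $-\pt\Delta/\pt U_{gg'}$, so they
too are polynomials of degree at most $1$ in $z_e$. Differentiating
\eqref{eq.Wick} at $\phi=\psi=0$ shows that $\Delta\,\Phi_{C^e}(fG)$ is a
polynomial of degree at most $k-1$ in the entries of $C^e(1-UC^e)^{-1}$.
Multiply by $\Delta^{k-1}$ and use $\Delta=PP_e$.
\end{proof}

\section{Proofs of the theorems}
\label{sec.proofs}

\subsection{Expansion of $q$-factorials at a root of unity}

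Put $q=\z\exp(h)$. Call a series $\sum_{l\geq0}\varphi_lh^l$ {\em tame} if each
$\varphi_l$ is a polynomial over $\BQ(\z)$, in some given variables, of degree
at most $2l$. Tame series form a ring that is stable under affine substitutions
of the variables. A tame series with nonzero constant term has a tame inverse;
we call it a {\em tame unit}. The exponential of a tame series with zero
constant term is a tame unit. For example, if $\varphi$ is a polynomial of
degree at most $2$ with integer coefficients and $\kappa$ is a fixed integer
vector, then $q^{\varphi(N\bn+\kappa)}$ is a tame unit in the integer variables
$\bn$.

\begin{lemma}
\label{lem.tame}
Fix $0\leq\kappa<N$. There are tame units $u_\kappa(n,h)$ and $u'_\kappa(n,h)$
such that for all $n\in\BN$,
$$
(q)_{Nn+\kappa}=n!\,(-N^2h)^n\,u_\kappa(n,h),\qquad\qquad
\theta(Nn+\kappa)=(-1)^n\,u'_\kappa(n,h).
$$
\end{lemma}

\begin{proof}
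There are power series $\varphi_0,\dots,\varphi_{N-1}$ over $\BQ(\z)$, with zero
constant term, such that
$$
1-q^{Nl}=-Nlh\,\exp\varphi_0(Nlh),\qquad
1-q^{Nl+b}=(1-\z^b)\exp\varphi_b\big((Nl+b)h\big)\quad(0<b<N).
$$
Multiply these factors and use $\prod_{0<b<N}(1-\z^b)=N$. The result is
$n!\,(-N^2h)^n\prod_{b=1}^\kappa(1-\z^b)$ times an exponential. For $d\geq1$,
the coefficient of $h^d$ in the exponent is a linear combination of sums
$\sum_l(Nl+b)^d$ with upper limit $n-1$ or $n$. It is thus a polynomial in $n$
of degree at most $d+1\leq2d$. This proves the first formula.

For the second, $\theta(a+b)=\theta(a)\theta(b)q^{ab}$, and $\theta(N)=-1$ at
$q=\z$. So $\theta(Nn+\kappa)=(-1)^n\theta(\kappa)$ at $h=0$. The remaining
factor is the exponential of $h$ times a quadratic polynomial in $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.rational}}
\label{sub.main}

Let $S_r(z)$ be the coefficient of $h^r$ in $\sum_\ga J_\ga(q)z^\ga$. Fix an
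edge $e_0$. We will prove:
\begin{equation}
\label{eq.claim}
\text{in the power series $P(z^N)^kS_r(z)$, every exponent of $z_{e_0}$ is less
than $kN$.}
\end{equation}
By Lemma \ref{lem.cut}, $S_r$ is the coefficient of $h^r$ in
\begin{equation}
\label{eq.cutsum}
\sum_{s:\ i_{e_0}=0}(1+q+\dots+q^{\ga_{e_0}})\,W(s)\,z^{\ga(s)} .
\end{equation}

\smallskip\noindent
{\em Step 1: types and carries.} For an integer $l$, call
$\bar l=\lfloor l/N\rfloor$ its {\em quotient}. The {\em type} of a state
consists of the residues modulo $N$ of all $i_\om$ and $j_\om$, together with
the numbers $m_\s$ themselves. Fix a type that occurs in \eqref{eq.cutsum}. A
state of this type is determined by the vector $\bn=(\bi_\om,\bj_\om)_\om$.
Every entry of every label is $N$ times an integral linear form in $\bn$, plus
a constant that depends only on the type. So the type determines the residue of
the entry, and its quotient is an affine function of $\bn$.

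Follow the quotients from the angle ends up to the caps.
\begin{itemize}
\item Where two angle ends merge, the quotient of each entry of the sum exceeds
the sum of the two quotients by $0$ or $1$.
\item At a crossing $\s$, two entries increase by $m_\s$ and two decrease by
$m_\s$. Each of the four quotients moves, in the same direction as the entry,
by $\bar m_\s$ or $\bar m_\s+1$.
\end{itemize}
Call each extra $1$ a {\em carry}. The type determines where carries occur. Let
$\chi$ be their number and let $\mu=\sum_\s\bar m_\s$. Let $\ell_+$ be the total
increase of the quotients and $\ell_-$ their total decrease. Then
\begin{equation}
\label{eq.length}
\ell_++\ell_-=4\mu+\chi .
\end{equation}
The quotients at the angle ends add up to $2\sum_\om(\bi_\om+\bj_\om)$, and
those at the caps add up to $2\sum_e(\bi_e+\bj_e)$. Hence
\begin{equation}
\label{eq.balance}
\sum_e(\bi_e+\bj_e)-\sum_\om(\bi_\om+\bj_\om)=\tfrac12(\ell_+-\ell_-).
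\end{equation}

\smallskip\noindent
{\em Step 2: the weight of a state.} Apply Lemma \ref{lem.tame} to the factors
of \eqref{eq.W}, remembering that the $m_\s$ are fixed. By \eqref{eq.balance},
the edges and angles together contribute $\frac12(\ell_+-\ell_-)$ factors
$-N^2h$. The crossings contribute $\ell_--\mu$ such factors. By
\eqref{eq.length} the total is
\begin{equation}
\label{eq.nu}
\nu=\tfrac12(\ell_++\ell_-)-\mu=\mu+\tfrac12\chi,
\qquad\text{so that}\qquad 0\leq\mu\leq\nu,\qquad\ell_++\ell_-\leq4\nu .
\end{equation}
We obtain a tame series $u(\bn,h)$, depending only on the type, such that
\begin{equation}
\label{eq.Wexp}
W(s)=h^\nu\,u(\bn,h)\prod_e(-1)^{\bi_e}\,\bi_e!\,\bj_e!\;
\prod_\om\frac{(-1)^{\bi_\om}}{\bi_\om!\,\bj_\om!}\;
\prod_{\s,\,l}\frac{\bar l\,!}{(\overline{l-m_\s})!}\,.
\end{equation}
In the last product, $l$ runs over the two entries that decrease at $\s$.

If $N\geq2$ then $1-q$ is a tame unit, so $1+q+\dots+q^{\ga_{e_0}}$ is tame. If
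$N=1$ this factor equals $(\exp((\ga_{e_0}+1)h)-1)/(\exp(h)-1)$, which is
$\ga_{e_0}+1$ times a tame series. In both cases the coefficient of $h^r$ in
$$
(1+q+\dots+q^{\ga_{e_0}})\,h^\nu\,u(\bn,h)
$$
is a polynomial $\pi(\bn)$ of degree at most $k-1-2\nu$. It is zero unless
$\nu\leq r$. In that case $\mu\leq r$, so only finitely many types contribute to
$S_r$.

\smallskip\noindent
{\em Step 3: the sum over one type.} Define an operator $\mathcal D$ on power
series in $X,Y$ by going through the diagram from bottom to top. For each unit
increase of a quotient, multiply by the corresponding variable $X_g$ or $Y_g$.
For each unit decrease, differentiate with respect to that variable. Thus
$\mathcal D$ is a composition of $\ell_++\ell_-\leq4\nu$ operators of these two
kinds.

Let $\rho_e$ be the sum of the residues of $i_e$ and $j_e$, both taken in
$\{0,\dots,N-1\}$. Then $\ga_e=N(\bi_e+\bj_e)+\rho_e$. Since $i_{e_0}=0$, we have
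$\rho_{e_0}\leq N-1$. We claim that the type contributes $z^\rho\,\Psi(z^N)$ to
$S_r(z)$, where
\begin{equation}
\label{eq.Psi}
\Psi=\Phi_{C^{e_0}}\Bigg(\mathcal D\sum_{\bn\geq0}\pi(\bn)\prod_{\om=(g,g')}
\frac{(X_gY_{g'})^{\bj_\om}(-Y_gX_{g'})^{\bi_\om}}{\bi_\om!\,\bj_\om!}\Bigg).
\end{equation}
To see this, fix $\bn\geq0$ and propagate the labels. The exponents of the
monomial follow the quotients. An entry is negative exactly when its quotient
is, and the first time this happens a derivative kills the monomial. If it never
happens, the derivatives produce the last product in \eqref{eq.Wexp}. The
residues match at the caps, and $i_{e_0}\equiv0\bmod N$, because the type occurs
in \eqref{eq.cutsum}. So $\bn$ defines a state with $i_{e_0}=0$ exactly when the
quotients match at the caps and $\bi_{e_0}=0$. In that case $\Phi_{C^{e_0}}$
supplies the first product in \eqref{eq.Wexp} and the monomial
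$\prod_ez_e^{\bi_e+\bj_e}$, by \eqref{eq.Phi}. Otherwise it gives zero. This
proves the claim.

\smallskip\noindent
{\em Step 4: counting degrees.} The series $\sum_nn^dT^n/n!$ is $\exp(T)$ times
a polynomial of degree $d$ in $T$. So the sum over $\bn$ in \eqref{eq.Psi} is
$G$ times a polynomial in $X,Y$ of degree at most $2(k-1-2\nu)$. Each factor of
$\mathcal D$ preserves this form and raises the degree by at most one. Hence
$\Psi=\Phi_{C^{e_0}}(fG)$ with $\deg f\leq2k-2$. By Lemma \ref{lem.moments} there
is a polynomial $B_0$, of degree at most $k-1$ in $z_{e_0}$, such that
$$
P(z^N)^k\,z^\rho\,\Psi(z^N)=\frac{z^\rho\,B_0(z^N)}{P_{e_0}(z^N)^k}.
$$
The denominator on the right has constant term $1$ and does not involve
$z_{e_0}$. The numerator has degree at most $(N-1)+N(k-1)<kN$ in $z_{e_0}$.
Summing over the types proves \eqref{eq.claim}.

\smallskip\noindent
{\em Step 5: varying the edge.} The series $P(z^N)^kS_r(z)$ does not depend on
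$e_0$, and \eqref{eq.claim} holds for every edge. So this series is a polynomial
of degree less than $kN$ in each variable. The same holds for
$P(z^N)^kS_{r'}(z)$ with $r'<r$, by the result for $r'$ and because $P(z^N)$ has
degree at most $N$ in each variable. The series $\sum_\ga J^{(r)}_\ga(\z)z^\ga$
is a linear combination of $S_0,\dots,S_r$. Its coefficients lie in $\BZ[\z]$,
and therefore so do those of $B$. \qed

\subsection{Proof of Theorem \ref{thm.Lucas} and Corollary \ref{cor.question}}

Let $N\geq2$ and $r=0$. Theorem \ref{thm.rational} gives
$$
\sum_\ga J_\ga(\z)z^\ga=\Big(\sum_{\rho\in\{0,\dots,N-1\}^E}B_\rho z^\rho\Big)
\Big(\sum_\ga b_\Ga(\ga)z^{N\ga}\Big).
$$
Each exponent can be written as $N\ga+\rho$ in only one way, so
$J_{N\ga+\rho}(\z)=b_\Ga(\ga)B_\rho$. Taking $\ga=0$ gives $B_\rho=J_\rho(\z)$.
By \eqref{eq.nu} and \eqref{eq.Wexp}, $J^e_\rho$ has no pole at $\z$. So Lemma
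\ref{lem.cut} gives $J_\rho(\z)=0$ when $\rho_e=N-1$. This proves Theorem
\ref{thm.Lucas}.

For the corollary, restrict to the admissible colorings in one class modulo
$8N\BZ^E$. There the $a_\om$ are constant modulo $4N$, and so is $w(\ga)$. Every
derivative of $q^{\lfloor w(\ga)/4\rfloor}$ at $\z$ is therefore a polynomial in
$\ga$ on this class. By \eqref{eq.J} and the Leibniz rule, the series of the
corollary is a finite sum of series obtained from those of Theorem
\ref{thm.rational} by restricting to a residue class and multiplying the
coefficients by a polynomial in $\ga$. The first operation is a linear
combination of rescalings of the $z_e$ by roots of unity, and the second is a
polynomial in the $z_e\pt_{z_e}$. Both preserve rationality. A rational power
series with coefficients in $\BQ(\z)$ is defined over $\BQ(\z)$. \qed

\subsection{Proof of Theorems \ref{thm.Gfun} and \ref{thm.Nilsson}}
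\label{sub.Gproof}

For $\delta\in\BZ^E$ and $k\geq1$, let $b_{\delta,k}(m)$ be the coefficient of
$z^{m\ga+\delta}$ in $P^{-k}$. Let $\mathcal F\subset\BZ[[t]]$ be the set of all
series
$$
\pm\sum_{m\geq0}m^l\,b_{\delta,k}(m)\,(\pm t)^m,\qquad
l\in\BN,\quad k\geq1,\quad\delta\in\BZ^E,
$$
with independent signs. By Section \ref{sub.cycle}, $\mathcal F$ depends only on
the abstract network.

\begin{lemma}
\label{lem.ray}
The series $F_{\Ga,\ga,\z,r}(t)$ is a finite $\BQ(\z)$-linear combination of
series $t^jf(t^N)$ with $0\leq j<N$ and $f\in\mathcal F$.
\end{lemma}

\begin{proof}
Fix $j$ and let $n=Nm+j$. By Theorem \ref{thm.rational}, each derivative of
$J_{n\ga}$ at $\z$ has the form $\sum_\rho B_\rho\,b_{(j\ga-\rho)/N,\,k}(m)$. The
sum is over the terms $B_\rho z^\rho$ of the numerator with
$\rho\equiv j\ga\bmod N$. Next, $w(n\ga)=n^2w(\ga)$, and its residue modulo $4N$
depends only on $n$ modulo $2N$. So each derivative of
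$q^{\lfloor w(n\ga)/4\rfloor}$ at $\z$ has the form $\pi_1(m)+(-1)^m\pi_2(m)$
with polynomials $\pi_1,\pi_2$. Apply the Leibniz rule to \eqref{eq.J}.
\end{proof}

Choose $\epsilon>0$ such that $P$ has no zero in the polydisc
$|z_e|\leq\epsilon$. For small $t$, Cauchy's formula gives
\begin{equation}
\label{eq.period}
\sum_{m\geq0}b_{\delta,k}(m)t^m=\frac1{(2\pi\sqrt{-1})^{|E|}}
\int_{|z_e|=\epsilon}
\frac{z^{-\delta}}{P(z)^k\,(1-tz^{-\ga})}\prod_e\frac{dz_e}{z_e}.
\end{equation}
The integrand and its derivatives in $t$ are regular forms of top degree on the
smooth affine variety
$$
\mathcal X_t=\{z\in(\BC^*)^E:\ P(z)\neq0,\ z^\ga\neq t\},
$$
which does not depend on $\delta$ or $k$.

The algebraic de Rham cohomology of a smooth affine variety over a field of
characteristic zero is finite-dimensional \cite{Gr}. Apply this to
$\mathcal X_t$ over the field $\BQ(t)$. Exact forms integrate to zero over the
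torus, so $\mathcal F$ spans a finite-dimensional $\BQ(t)$-vector space. Let
$F_1,\dots,F_d\in\mathcal F$ be a basis. The space is stable under $d/dt$, so
each element of $\mathcal F$ solves a linear differential equation with
polynomial coefficients. It also has integer coefficients and converges near
$0$, so it is a $G$-function. Lemma \ref{lem.ray} now gives part (a) of Theorem
\ref{thm.Gfun}.

A morphism from a complex algebraic variety to $\BC$ is a locally trivial
topological fibration outside a finite set of values \cite[Cor.5.1]{Ve}. Let
$\Sigma$ be such a set for the family $(\mathcal X_t)$, enlarged so that
$0\in\Sigma=-\Sigma$. The torus in \eqref{eq.period} can be transported along
any path in $\BC\setminus\Sigma$, and this continues the integral analytically.
So every element of $\mathcal F$ continues along such paths. Lemma \ref{lem.ray}
gives part (b). \qed

\medskip
To prove Theorem \ref{thm.Nilsson}, let $\Lambda$ consist of the inverses of the
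nonzero algebraic numbers in $\Sigma$, and choose one $D$ that satisfies (G1) for
all of $F_1,\dots,F_d$. Let $t_0$ be a singularity of $F_{\Ga,\ga,\z,r}$ on its
circle of convergence. It is algebraic, and $t_0^N\in\Sigma$ by Theorem
\ref{thm.Gfun}(b). The map $t\mapsto t^N$ is unramified at $t_0$, and the local
form in (G1) is preserved by sums and by multiplication with rational functions.
By Theorem \ref{thm.Gfun}(a), $F_{\Ga,\ga,\z,r}$ has this form at $t_0$ with the
same $D$. Now apply (G2). \qed

\subsection{Proof of Theorem \ref{thm.bound}}

Take a variable $\xi_\om$ for each angle. Let $U(\xi)$ be $U$ with the two
entries of each angle $\om$ multiplied by $\xi_\om$, and let $C_1$ be $C$ with
all $z_e=1$. The Pfaffian expansion in the proof of Lemma \ref{lem.det} gives
$$
\det(1-U(\xi)C_1)=\widetilde P(\xi)^2,\qquad\text{where}\qquad
\widetilde P(\xi)=\sum_c(-1)^{\fr(c)}\prod_{\om\subset c}\xi_\om .
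$$
The matrix $C_1$ is orthogonal. The matrix $U(\xi)$ is block diagonal, with one
skew-symmetric block of size $2$ or $3$ for each vertex. A block of size $3$ acts
as a cross product, so in both cases the block of $v$ has operator norm at most
$(\sum_{\om\text{ at }v}|\xi_\om|^2)^{1/2}$. Choose radii $\varrho_\om>0$ with
$\sum_{\om\text{ at }v}\varrho_\om^2<1$ at every vertex. Then $\widetilde P$ has
no zero in the closed polydisc with these radii.

The coefficient of $P^{-k}$ at an inadmissible exponent is zero. At an admissible
exponent it equals the coefficient of $\widetilde P^{-k}$ at the corresponding
angle colors. Cauchy's inequality therefore gives
$b_{\delta,k}(m)=O\big(\prod_\om\varrho_\om^{-ma_\om}\big)$. By Lemma
\ref{lem.ray}, the upper limit in the theorem is at most
$\prod_\om\varrho_\om^{-a_\om/N}$. For each angle $\om$ at a vertex $v$, let
$\varrho_\om^2$ tend to $a_\om/T_v$ if $a_\om>0$, and to $0$ otherwise. This gives
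the stated bound. The case of equality is checked in Section \ref{sub.theta}.
\qed

\section{Examples}

\subsection{The unknot}
\label{sub.unknot}

For the diagram with one bivalent vertex and no crossings, $P=1+z$,
$w(n)=-2n^2$ and
$$
J_n(q)=(-1)^nq^{n(n-1)/2}(1+q+\dots+q^n).
$$
Hence $(-1)^mJ^{(r)}_{Nm}(\z)$ is a polynomial in $m$ of degree exactly $2r$ if
$N\geq2$, and exactly $2r+1$ if $N=1$. So for no $N$ and $r$ can the exponent in
Theorem \ref{thm.rational} be lowered. Another integer lift of $Q$ would not
help. It would multiply $J_n$ by $q^{ln^2}$ with $l\in\BZ$, which cannot cancel
$q^{n^2/2}$.

\subsection{The theta graph}
\label{sub.theta}

For the planar theta graph, $P=1+z_1z_2+z_2z_3+z_1z_3$. Let $a_1,a_2,a_3$ be the
angle colors of $\ga$ at either vertex, and let $T=a_1+a_2+a_3$. For $N\geq2$,
$$
J_{Nm\ga}(\z)=b_\Ga(m\ga)=(-1)^{mT}\frac{(mT)!}{(ma_1)!\,(ma_2)!\,(ma_3)!}.
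$$
For $N=1$, $J_{m\ga}(1)$ is $mT+1$ times this number. By Stirling's formula, the
$Nm$-th root of the absolute value tends to
$(T^T/(a_1^{a_1}a_2^{a_2}a_3^{a_3}))^{1/N}$. This is the bound of Theorem
\ref{thm.bound}.

\subsection{The regular $6j$-symbol}

Let $\Ga$ be the planar tetrahedron, $\ga=(2,2,2,2,2,2)$ and
$a_n(q)=\la\Ga,n\ga\ra$. The nonempty cycles are four triangles and three
quadrilaterals, and expanding $1/P$ gives
$$
b_\Ga(m\ga)=\sum_{l=3m}^{4m}\frac{(-1)^l\,l!}{(l-3m)!^4\,(4m-l)!^3}
=1,\ 18,\ -2430,\ \dots\qquad(m=0,1,2,\dots).
$$
Since $a_1=[5]!-[4]!$ is a nonzero element of $\BZ[q^{\pm1}]$, the number
$w(\ga)$ is divisible by $4$. So $a_n=q^{n^2w(\ga)/4}J_{n\ga}$, and at $q=\z$ the
first factor has period $N$ in $n$. Theorem \ref{thm.Lucas} gives
$$
a_{Nm+j}(\z)=b_\Ga(m\ga)\,a_j(\z),\qquad N\geq2,\quad 0\leq j<N.
$$
If $2j\geq N$ both sides vanish, because the quotients of all six colors are then
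odd. For instance, $a_N(\z)=18$ and $a_{2N}(\z)=-2430$ for every $N\geq2$.

For $N=2$ this is the formula of \cite[Sec.4.3]{GV2}, where a recursion and the
formal asymptotic series of $b_\Ga(m\ga)$ are computed. We see that this one
computation gives the asymptotics at every root of unity other than $1$.

\subsection{Graphs with a bridge}

Suppose that $e$ is a bridge of the abstract graph and that $\ga_e=2n>0$. If the
graph is knotted, $J_\ga$ need not vanish. But $P$ does not involve $z_e$, so
Theorem \ref{thm.rational} gives $J^{(r)}_\ga(\z)=0$ whenever $kN\leq2n$. Thus
$J_\ga$ vanishes to order at least $\lfloor2n/N\rfloor-\lfloor n/N\rfloor$ at each
root of unity of order $N$. Equivalently, $J_\ga$ is divisible by
$(1-q^{n+1})\cdots(1-q^{2n})$, for every embedding.

\section{Open problems}

Theorem \ref{thm.Nilsson} confines the $N$-th powers of the growth rates to a
fixed finite set, but does not say which of them occur. For $r=0$, Theorem
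\ref{thm.Lucas} reduces the comparison with the classical case to a question
about the single polynomial $P$.

\begin{question}
For which $(\Ga,\ga)$ do the coefficients of $z^{m\ga}$ in $P^{-1}$ and in
$P^{-2}$ have the same growth rates?
\end{question}

Our state sum uses explicit formulas for $\mathfrak{sl}_2$.

\begin{question}
Is there a normalization of spin networks for simple Lie algebras of higher rank
in which analogues of Theorems \ref{thm.rational} and \ref{thm.Lucas} hold?
\end{question}

\end{document}
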